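# Subexponential hierarchy for computing frequency- and time-resolved photon correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbative form of the sensor method [Phys. Rev. A 98, 063828 (2018)] obtains an $M$-photon frequency-filtered correlation from $4^M$ auxiliary matrices of the emitter. We show that this exponential growth can be avoided. For filters of linewidth $\Gamma$ placed anywhere in a band of width $B\Gamma$, $B\ge1$, a hierarchy indexed by integer partitions gives the correlation to within $\delta$ from $\exp[O(\sqrt{B(M+\ln(1/\delta))})]$ matrices. The error bound is explicit. It holds for arbitrary detection times and for any emitter with a bounded emission operator. We also prove that the scaling is optimal in two senses. For small $\delta$, the smallest time-local linear scheme has size $\exp[\Theta(\min\{M,\sqrt{B\ln(1/\delta)}\})]$. Under the exponential time hypothesis, no algorithm improves the order of the exponent $\sqrt{BM}$ at error $e^{-O(M)}$, even in the steady state at zero delay.

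## I. Introduction

Photon coincidences are a standard probe of light and of the system that emits it [1]. Placing a spectral filter before each detector adds frequency information, at the price of a finite time resolution [2]. For $M$ detectors the measured quantity is

$$
g^{(M)}=\frac{G}{G_1\cdots G_M},\qquad G=\big\langle \mathcal T_-[A_1^\dagger\cdots A_M^\dagger]\,\mathcal T_+[A_M\cdots A_1]\big\rangle , \tag{1}
$$

where $G_m=\langle A_m^\dagger A_m\rangle$. Here $A_m=\int F_m(T_m-t)\,a(t)\,dt$ is the emission operator $a$ seen at time $T_m$ through a filter with impulse response $F_m$. The time orderings $\mathcal T_\pm$ act inside the integrals.

The sensor method of del Valle *et al.* [3] replaces the $2M$ integrations in Eq. (1) by the dynamics of $M$ weakly coupled two-level systems. Holdaway, Notararigo and Olaya-Castro [4] took its weak-coupling limit algebraically. They obtained a closed hierarchy of $4^M$ emitter matrices at zero delay, and a formula with single and double integrals for one delay.

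These methods have been applied to multiphoton spectra of resonance fluorescence [5] and of ultrastrongly coupled systems [6]. Sensors have also been combined with phonon master equations [7] and with process tensors [8]. Related hierarchies describe arrays of filter cavities [9] and filtered measurement records, where an $n$-point function takes $2^n$ coupled equations [10]. To our knowledge, all existing methods need a number of matrices exponential in $M$ when the filters are distinct.

In this paper we construct a hierarchy whose size grows only as $\exp[O(\sqrt M)]$ for a fixed band, even when the error must be exponentially small in $M$. The same hierarchy handles any number of delays. We then prove matching lower bounds.

Several ingredients come from other fields:

- Laguerre expansions of time-ordered responses go back to Wiener [11], and the two-parameter basis we use is that of Weeks [12].
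- Bases closed under differentiation are used in hierarchical equations for baths [13], and rigorous truncation bounds for auxiliary bath modes appear in Ref. [14].
- Barvinok [15] exploited low rank to evaluate permanents.
- Closest to our counting is the work of Bachmayr *et al.* [16], who combined total-degree truncation with integer partitions to approximate symmetric functions.

Our contributions are the closed hierarchy for photon correlations, its error bound uniform in the delays, and the lower bounds.

Section II fixes the setting. Sections III and IV treat zero and finite delays. Section V compares the cost with that of earlier methods and states the lower bounds, which are proved in the appendices. Section VI concludes.

## II. Motivation

Let the emitter evolve under completely positive, trace-preserving maps generated by $\mathcal L_0$. We scale the emission operator so that $\|a\|\le1$. Both $\mathcal L_0$ and $a$ may depend piecewise continuously on time. An emitter prepared at a time $t_0$ is described by setting $a=0$ before $t_0$. A non-Markovian environment is covered by counting it as part of the emitter. If $\mathcal L_0$ is then unbounded, the differential equations below are meant in integrated form.

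For lists of times $\mathbf t$ and $\mathbf s$ no later than $t$, define $\rho(t|\mathbf t;\mathbf s)$ by propagating the state up to $t$, multiplying by $a$ on the left at each $t_i$ and by $a^\dagger$ on the right at each $s_j$. This operator is symmetric within each list and has trace norm at most one. For integrable functions $f,f'$ supported on times up to $t$, let

$$
\Phi_t[f,f']=\int d\mathbf t\,d\mathbf s\;f(\mathbf t)\,f'(\mathbf s)^*\,\rho(t|\mathbf t;\mathbf s). \tag{2}
$$

The trace $G[f]=\mathrm{Tr}\,\Phi_t[f,f]$ does not depend on $t$, and the numerator of Eq. (1) is

$$
G=G[f],\qquad f(\mathbf t)=\prod_{m=1}^M F_m(T_m-t_m). \tag{3}
$$

For any finite set of times, dilating the evolution to isometries writes $\mathrm{Tr}\,\rho(t|\mathbf t;\mathbf s)$ as an inner product $\langle\psi(\mathbf s)|\psi(\mathbf t)\rangle$ of vectors of norm at most one. The kernel is therefore positive semidefinite, and $\sqrt{G[f]}$ is a seminorm bounded by the $L^1$ norm:

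$$
\big|\sqrt{G[f]}-\sqrt{G[f']}\big|\le\|f-f'\|_1 . \tag{4}
$$

This is the only property of the emitter that our error bounds use.

A Lorentzian filter has $F_m(t)=\theta(t)\gamma_m e^{-z_mt}$, with $\gamma_m=\Gamma_m/2$ and $z_m=\gamma_m+i\omega_m$. Then $0\le G\le1$, and $G$ equals the sensor coincidence $S^{(M)}$ of Ref. [4] multiplied by $\prod_m(\pi\Gamma_m/2)$.

For subsets $S,S'$ of the filters, let $\rho_S^{S'}$ be Eq. (2) evaluated on $\prod_{m\in S}F_m(t-t_m)$ and $\prod_{m\in S'}F_m(t-s_m)$. Differentiation gives

$$
\partial_t\rho_S^{S'}=\Big(\mathcal L_0-\sum_{m\in S}z_m-\sum_{m\in S'}z_m^*\Big)\rho_S^{S'}+\sum_{m\in S}\gamma_m\,a\rho_{S\setminus m}^{S'}+\sum_{m\in S'}\gamma_m\,\rho_S^{S'\setminus m}a^\dagger . \tag{5}
$$

Up to constant factors, the stationary form of Eq. (5) is the hierarchy of Ref. [4].

Equation (5) treats the filters as unrelated, although many filters in a bounded band are almost linearly dependent. Truncating each filter separately in a common basis does not remove the exponential. An error $e^{-cM}$ calls for a number of basis functions proportional to $M$, and their products are again exponentially many. The saving will come from a single cutoff shared by all the photons.

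## III. Filtered spectrum and correlations at zero delay

### A. $M=1$: expansion of a single filter

Choose $\sigma,p>0$ and a central frequency $\omega_c$, and put $\zeta=p+\sigma+i\omega_c$. With $L_k$ the Laguerre polynomials, the functions

$$
h_k(t)=\theta(t)\sqrt{2p}\,e^{-\zeta t}L_k(2pt),\qquad k=0,1,\dots, \tag{6}
$$

form an orthonormal basis of $L^2([0,\infty),e^{2\sigma t}dt)$. Since $L_k(0)=1$ and $L_k'=-\sum_{j<k}L_j$,

$$
h_k(0^+)=\sqrt{2p},\qquad h_k'=-\zeta h_k-2p\sum_{j<k}h_j\quad(t>0). \tag{7}
$$

Thus differentiation never raises the index.

Any filter in this space has an expansion $F_m=\sum_kc_{m,k}h_k$. For a Lorentzian with $\gamma_m>\sigma$, the Laplace transform of $L_k$ gives

$$
c_{m,k}=\frac{\gamma_m\sqrt{2p}}{u_m+p}\left(\frac{u_m-p}{u_m+p}\right)^{k},\qquad u_m=z_m-\sigma-i\omega_c . \tag{8}
$$

Our main case is that of a common linewidth $\Gamma$ and frequencies obeying $|\omega_m-\omega_c|\le W/2$. We write $B=W/\Gamma$ and choose

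$$
\sigma=\Gamma/4,\qquad p=\Gamma/4+W/2 . \tag{9}
$$

Then $\mathrm{Re}\,u_m=\sigma$ and $\sum_k|c_{m,k}|^2=\gamma_m^2/(2\sigma)=2\sigma$. The numbers $|c_{m,k}|^2/(2\sigma)$ therefore form a geometric probability distribution in $k$. Its mean is

$$
\nu_m=\frac{|u_m-p|^2}{4p\sigma}\le\frac{W^2/2}{W\Gamma/2}=B . \tag{10}
$$

### B. $M\ge2$: hierarchy and truncation

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ and $\mu=(\mu_1,\dots,\mu_{n'})$ be lists of non-negative integers, and write $|\lambda|=\sum_i\lambda_i$. Define

$$
\rho_\lambda^\mu(t)=\Phi_t\Big[\prod_ih_{\lambda_i}(t-t_i),\ \prod_ih_{\mu_i}(t-s_i)\Big].
$$

By the symmetry of the kernel, the order within each list is irrelevant. We differentiate using Eq. (7). The upper limit of each integration inserts $a$ or $a^\dagger$ at time $t$, so

$$
\begin{aligned}
\partial_t\rho_\lambda^\mu={}&(\mathcal L_0-n\zeta-n'\zeta^*)\rho_\lambda^\mu
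+\sum_{i=1}^{n}\Big[\sqrt{2p}\,a\rho_{\lambda\setminus i}^{\mu}-2p\sum_{j<\lambda_i}\rho_{\lambda(i\to j)}^{\mu}\Big]\\
&+\sum_{i=1}^{n'}\Big[\sqrt{2p}\,\rho_{\lambda}^{\mu\setminus i}a^\dagger-2p\sum_{j<\mu_i}\rho_{\lambda}^{\mu(i\to j)}\Big].
\end{aligned}\tag{11}
$$

Here $\lambda\setminus i$ omits the $i$th entry and $\lambda(i\to j)$ replaces it by $j$. The matrix with two empty lists is the state of the emitter. All the others vanish at a preparation time.

Let $\Lambda_{M,N}$ be the set of unordered lists with at most $M$ entries and sum at most $N$. Equation (11) closes exactly on $\lambda,\mu\in\Lambda_{M,N}$. In a steady state it is solved in order of increasing $n+n'+|\lambda|+|\mu|$. This requires only the resolvents $(\mathcal L_0-n\zeta-n'\zeta^*)^{-1}$ with $n+n'\ge1$, which exist because $\mathrm{Re}\,\zeta>0$.

For detection at a common time $T$ we define

$$
G_N=\sum_{\lambda,\mu}C_\lambda C_\mu^*\,\mathrm{Tr}\,\rho_\lambda^\mu(T). \tag{12}
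$$

The sum runs over lists in $\Lambda_{M,N}$ with exactly $M$ entries, and $C_\lambda$ is the coefficient of $x_{\lambda_1}\cdots x_{\lambda_M}$ in $\prod_m\sum_kc_{m,k}x_k$. All the $C_\lambda$ are found by multiplying in one factor at a time and discarding monomials whose indices sum to more than $N$. No sum over permutations is needed.

To bound the error, we introduce for arbitrary detection times the norm

$$
\|f\|_\sigma^2=\int_{t_m\le T_m}|f(\mathbf t)|^2\prod_me^{2\sigma(T_m-t_m)}\,d\mathbf t .
$$

The Cauchy–Schwarz inequality gives

$$
\|f\|_1\le(2\sigma)^{-M/2}\|f\|_\sigma . \tag{13}
$$

The products $\prod_mh_{k_m}(T_m-t_m)$ are an orthonormal basis for this norm. Let $\Pi$ project onto those with $\sum_mk_m\le N$. Equation (12) states that $G_N=G[\Pi f]$. Equations (4) and (13) then give $|\sqrt G-\sqrt{G_N}|\le\varepsilon_N$, where

$$
\varepsilon_N^2=\frac{\|(1-\Pi)f\|_\sigma^2}{(2\sigma)^M}=\sum_{k_1+\dots+k_M>N}\ \prod_m\frac{|c_{m,k_m}|^2}{2\sigma}. \tag{14}
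$$

With the choice (9), this is the probability that $M$ independent geometric variables sum to more than $N$. For $x=1+1/(2B)$, Eq. (10) gives $\langle x^{k_m}\rangle=[1-\nu_m(x-1)]^{-1}\le2$. Markov's inequality and $\ln x\ge1/(1+2B)$ yield

$$
\varepsilon_N^2\le2^M e^{-N/(1+2B)} . \tag{15}
$$

It remains to count the matrices. A list in $\Lambda_{M,N}$ consists of at most $M$ zeros and a partition of an integer not exceeding $N$. For any $y>0$, the number of such partitions is at most

$$
e^{Ny}\prod_{j\ge1}\frac1{1-e^{-jy}}=\exp\Big[Ny+\sum_{i\ge1}\frac1{i(e^{iy}-1)}\Big]\le\exp\Big[Ny+\frac{\pi^2}{6y}\Big].
$$

Optimising over $y$ gives the familiar Hardy–Ramanujan exponent $\pi\sqrt{2N/3}$. The number of matrices is therefore

$$
D=|\Lambda_{M,N}|^2\le(M+1)^2\exp\big(2\pi\sqrt{2N/3}\big). \tag{16}
$$

The filter frequencies do not appear in Eq. (11). One solution thus gives the zero-delay correlation for every $M$-tuple of frequencies in the band.

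## IV. Filtered correlations at finite delays

Label the detectors so that $T_1\le\dots\le T_M$. The procedure is as follows.

1. Obtain the matrices $\rho_\lambda^\mu(T_1)$ for $\lambda,\mu\in\Lambda_{M,N}$, as in Sec. III.
2. At each time $T_m$, make the replacement

$$
\rho_\lambda^\mu\ \leftarrow\ \sum_{k=0}^{N-|\lambda|}\ \sum_{l=0}^{N-|\mu|}c_{m,k}\,c_{m,l}^*\ \rho_{(k,\lambda)}^{(l,\mu)},\qquad\lambda,\mu\in\Lambda_{M-m,N}. \tag{17}
$$

3. Between detections, propagate with Eq. (11).

One matrix remains after the last detection, and $G_N$ is its trace. At zero delay this reduces to Eq. (12). For a time-independent emitter each delay requires one matrix exponential and no nested integration.

The sums in Eq. (17) are truncated $M$ times, in bases attached to different instants. We now show that these errors do not accumulate.

On $L^2(\mathbb R,e^{-2\sigma t}dt)$, let $\hat N_j$ be the self-adjoint operator with eigenvalue $k$ on $h_k(T_j-t)$ and eigenvalue zero on functions supported after $T_j$. For a function of several times, sum $\hat N_j$ over the $j$th and all subsequent variables. Let $\Pi_j$ project onto the eigenvalues of this sum that do not exceed $N$.

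The projector $\Pi_j$ is symmetric in the variables on which it acts, and it preserves the support conditions $t_m\le T_m$. The weight defining $\|\cdot\|_\sigma$ is a constant multiple of $\prod_me^{-2\sigma t_m}$, so $\Pi_j$ is orthogonal for that norm too. Put $Q_m=\Pi_1\cdots\Pi_m$ and $Q_0=1$.

We claim that after $m$ detections the procedure holds the matrices $\Phi_t[f^m_{\lambda},f^m_{\mu}]$, where

$$
f^m_\lambda=Q_m\Big[\prod_{j=1}^mF_j(T_j-t_j)\prod_{i=1}^nh_{\lambda_i}(t-t_{m+i})\Big]. \tag{18}
$$

For $m=0$ this is the definition. Suppose it holds at $t=T_m$.

For $t>T_m$, the matrices built from Eq. (18) obey Eq. (11). Indeed, $Q_m$ is linear and independent of $t$, so Eq. (7) produces the same interior terms. In a boundary term one variable equals $t>T_m$, where $\hat N_1,\dots,\hat N_m$ all vanish. That variable factors out of $Q_m$ and leaves $f^m_{\lambda\setminus i}$. The claim therefore persists up to $T_{m+1}$.

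At $t=T_{m+1}$, each factor $h_{\lambda_i}$ is an eigenfunction of $\hat N_{m+1}$. Hence $\Pi_{m+1}$ cuts the expansion of $F_{m+1}$ at $k=N-|\lambda|$, that is,

$$
f^{m+1}_\lambda=\sum_{k\le N-|\lambda|}c_{m+1,k}\,f^m_{(k,\lambda)} .
$$

This is the replacement (17), which completes the induction. In particular, $G_N=G[Q_Mf]$.

Next, let $m\ge j$. The restriction of $h_k(T_m-t)$ to $t\le T_j$ is $e^{-\zeta(T_j-t)}$ times a polynomial of degree $k$. It is thus a combination of the $h_l(T_j-t)$ with $l\le k$. It follows that $\Pi_j\Pi=\Pi$ for every $j$, and so

$$
f-Q_Mf=(1-Q_M)(1-\Pi)f,\qquad\|1-Q_M\|\le2 . \tag{19}
$$

Equations (4), (13) and (14) now give $|\sqrt G-\sqrt{G_N}|\le2\varepsilon_N$. With the choice (9) we also have $G_N\le(2\sigma)^{-M}\|f\|_\sigma^2=1$, so that $|G-G_N|\le4\varepsilon_N$. Together with Eqs. (15) and (16), this proves our main result.

**Theorem 1.** *For any emitter with $\|a\|\le1$, any detection times and any filters in $L^2([0,\infty),e^{2\sigma t}dt)$, Eqs. (11) and (17) return a number $G_N\ge0$ with $|\sqrt G-\sqrt{G_N}|\le2\varepsilon_N$. For Lorentzian filters of linewidth $\Gamma$ in a band of width $B\Gamma$, the choice (9) and the cutoff*

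$$
N=\big\lceil(1+2B)\,[M\ln2+2\ln(4/\delta)]\big\rceil \tag{20}
$$

*ensure $|G-G_N|\le\delta$, using at most $(M+1)^2e^{2\pi\sqrt{2N/3}}$ matrices.*

The theorem also controls the normalised correlation. The intensities $G_m$ follow exactly from Eq. (5) with one filter. If they all exceed $G_{\min}$, an error $\delta'$ in $g^{(M)}$ is obtained with $\delta=\delta'G_{\min}^M$. For fixed $B$ and $G_{\min}$, the size remains $\exp[O(\sqrt M)]$ even when $\delta'$ is exponentially small in $M$.

Unequal linewidths and filters of higher order use the same hierarchy. The coefficients of $t^je^{-zt}$ are derivatives of Eq. (8) with respect to $z$, and they decay geometrically whenever $\mathrm{Re}\,z>\sigma$. If the detectors see a fixed number of different emission operators, each list entry carries a label for its operator. The bound (16) is then raised at most to that power.

## V. Comparison with earlier methods and optimality

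The table compares the methods for $M$ distinct filters and $B\ge1$.

| | Sensors [3] | Perturbative sensors [4] | This work |
|---|---|---|---|
| Emitter matrices | $4^M$ | $4^M$ | $e^{O(\sqrt{B(M+\ln(1/\delta))})}$ |
| Error | vanishes with the sensor coupling | none | at most $\delta$ |
| Several delays | joint propagation with the sensors | nested integrals or joint propagation | same hierarchy, same bound |
| New frequencies at zero delay | new solution | new solution | new coefficients $C_\lambda$ only |

At error $e^{-O(M)}$, the new hierarchy is subexponential whenever $B=o(M)$. We now show that this scaling cannot be improved in general.

By a *linear scheme of size $D$* we mean a method that stores $D$ emitter matrices, evolves them by linear equations, and returns a fixed linear functional of them. The coefficients at time $t$ may depend in any way on the filters, on $t$, and on the current $\mathcal L_0$ and $a$. This class includes Eqs. (5) and (11), sensors at finite coupling, and cascaded filter cavities with truncated Fock spaces.

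**Theorem 2.** *There is an absolute constant $C_1$ with the following property. Let $B\ge1$ and $K=\ln(1/\delta)\ge C_1M\ln(2B)$. There are $M$ frequencies in the band for which any linear scheme that returns the zero-delay $G$ to within $\delta$, for all emitters of Sec. II, has*

$$
D\ge4^r,\qquad r=\min\Big\{M,\ \Big\lfloor\sqrt{BK/(16\pi)}\Big\rfloor\Big\}. \tag{21}
$$

The proof is in Appendix A. In this range of $\delta$, Eq. (5) and Theorems 1 and 2 determine the smallest possible size for the worst choice of frequencies:

$$
\ln D_{\min}=\Theta\Big(\min\big\{M,\sqrt{B\ln(1/\delta)}\big\}\Big). \tag{22}
$$

As $\delta\to0$, Eq. (21) becomes $D\ge4^M$. The time-dependent form (5) of the hierarchy of Ref. [4] is therefore minimal among exact linear schemes.

Theorem 2 uses time-dependent emitters and concerns only linear schemes. The next result removes both restrictions, at the price of a complexity assumption. The exponential time hypothesis (ETH) asserts that 3-SAT has no algorithm subexponential in the number of variables. By the sparsification lemma [17], it implies that for some $\epsilon>0$ no algorithm decides all 3-SAT formulas with $r$ clauses in time $O(2^{\epsilon r})$.

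Consider the *stationary problem*, which is the zero-delay setting of Ref. [4]. The input consists of rational matrices specifying a time-independent Lindbladian $\mathcal L_0$, a stationary state and an operator with $\|a\|\le1$, together with $M$ rational frequencies in the band, in units of $\Gamma$. The task is to return the zero-delay $G$ to within $e^{-C_2M}$.

**Theorem 3.** *For any constant $C_2$ and integer $B\ge1$, the stationary problem can be solved in time $\exp[O(\sqrt{BM})]$ times a polynomial in the input length. There is an absolute constant $C_2$ for which:*

*(i) the problem is NP-hard, already for $B=1$;*

*(ii) under ETH, for every fixed rational $\beta\in[0,1)$, the instances with $B=\lceil M^\beta\rceil$ cannot be solved in time $\exp[o(\sqrt{BM})]$ times a polynomial in the input length.*

The upper bound follows from Theorem 1. After dividing $\rho_\lambda^\mu$ by $(2p)^{(n+n')/2}$, the stationary form of Eq. (11) is a rational linear system, which can be solved exactly in time polynomial in its size. Statements (i) and (ii) are proved in Appendix B.

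## VI. Conclusion

Filtered $M$-photon correlations in a fixed band can be computed to exponentially small error from $\exp[O(\sqrt M)]$ emitter matrices instead of $4^M$. The method consists of Eqs. (11) and (17), with the cutoff (20). It needs neither a sensor coupling nor a convergence test, and the number of matrices does not depend on the delays. Theorems 2 and 3 show that the order of the exponent is optimal, including its dependence on the bandwidth.

The gain is asymptotic. At the low orders usually studied, such as $M=2$ or $3$, the exact hierarchy remains smaller. Our bounds also require a bounded emission operator, so a radiating cavity must first be truncated. When an environment is counted as part of the emitter, the cost of representing it is separate from the number of matrices. Finally, the emitters of Appendix B grow with the problem. Whether a fixed small emitter in its steady state, such as a driven two-level atom, admits an algorithm polynomial in $M$ remains open.

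## Appendix A: Lower bound on the size of linear schemes

Both appendices use the same filters. Put $\gamma=\Gamma/2$ and $z_j=\gamma+ijW/r$ for $j=0,\dots,r$. We take one filter for each $j=1,\dots,r$, and $M-r$ *padding* filters with $j=0$. Let $\tau=2\pi r/W$, so that $\gamma\tau=\pi r/B$.

For $x\in\mathbb C^r$ with $|x_j|\le1$, define the waveform

$$
\alpha_x(s)=\frac1r\sum_{j=1}^rx_je^{-z_js}.
$$

It satisfies $|\alpha_x(s)|\le1$ for $s\ge0$. On any interval $I$ of length $\tau$, Fourier orthogonality gives

$$
\int_I\gamma e^{z_js}\alpha_x(s)\,ds=\frac\pi B\,x_j,\qquad j=0,\dots,r, \tag{A1}
$$

with the convention $x_0=0$.

We prove Theorem 2 by a quantitative form of the Hankel rank argument of realisation theory [18]. Take a one-level emitter with $a=\alpha(s)$, which is a source of modulated coherent light. Set $\alpha=0$ for $s<0$, $\alpha=\alpha_x$ on $[0,\tau)$, $\alpha=\alpha_y$ on $[\tau,2\tau)$, and $\alpha=1$ from $2\tau$ until detection at $T=2\tau+1/\gamma$. By Eq. (A1),

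$$
G(x,y)=(1-e^{-1})^{2(M-r)}\prod_{j=1}^r\eta^2|v_j+x_j+y_j|^2,\qquad\eta=\frac\pi Be^{-1-2\pi r/B}\le1 . \tag{A2}
$$

The constants $v_j$ come from the last interval and satisfy $|v_j|\le1/\eta$.

Let each $x_j$ and $y_j$ range over $\{0,1,-1,i\}$. Then $G(x,y)$ is a $4^r\times4^r$ matrix, proportional to a tensor product of $r$ matrices of size $4\times4$.

To bound the singular values of one factor, put $\phi(\xi)=(1,\mathrm{Re}\,\xi,\mathrm{Im}\,\xi,|\xi|^2)^{\mathsf T}$. We use three facts:

- The vectors $\phi(0),\phi(1),\phi(-1),\phi(i)$ are linearly independent.
- $|\xi+\xi'|^2=\phi(\xi)^{\mathsf T}E\,\phi(\xi')$ for a fixed invertible matrix $E$.
- $\phi(\xi+v)=U_v\phi(\xi)$, where $U_v^{-1}=U_{-v}$ has norm $O(1+|v|^2)$.

Each factor in Eq. (A2) therefore has smallest singular value at least $c\eta^4$, with $c>0$ absolute. That of the whole matrix is at least $e^{-M}(c\eta^4)^r$.

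Now run a linear scheme on these emitters. At time $\tau$ it stores $D$ numbers that depend only on $x$. Its output is a linear function of them, with coefficients that depend only on $y$. The matrix of outputs thus has rank at most $D$.

This matrix differs from $G(x,y)$ by at most $\delta$ in each entry, and hence by at most $4^r\delta$ in operator norm. It must have full rank if $4^r\delta<e^{-M}(c\eta^4)^r$, that is, if

$$
K>M+r\big[\ln(4/c)+4+4\ln(B/\pi)\big]+8\pi r^2/B .
$$

For $r$ as in Eq. (21), the last term is at most $K/2$. The remaining terms are smaller than $K/2$ when $C_1$ is large enough. Hence $D\ge4^r$. ∎

## Appendix B: Hardness of the stationary problem

Take a 3-SAT formula with $r$ clauses, and hence at most $3r$ variables. Following the split-and-list technique [19], divide the variables into $q$ blocks, each with at most $Y=2^{\lceil3r/q\rceil}$ assignments. For an assignment $y$ of block $l$, set $x_j^{l,y}=1$ if $y$ satisfies clause $j$, and $x_j^{l,y}=0$ otherwise. Write $\alpha_{l,y}$ for the corresponding waveform of Appendix A. We assume

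$$
M>r\ge B,\qquad M\ge qr^2/B,\qquad M\ge r\ln(2B)+q\ln q . \tag{B1}
$$

We first build a periodically modulated emitter whose correlation vanishes unless the formula is satisfiable. We then make it stationary.

**A periodic emitter.** Let $P=(2q+4)\tau$, and define the slots $I_l=[2l\tau,(2l+1)\tau]$ for $l=1,\dots,q+1$. The first $q$ are *clause slots* and the last is the *final slot*.

The emitter has zero Hamiltonian and starts in $|0\rangle$. Its other states are $|k,l,y\rangle$ for $1\le k\le r$, and $|k\rangle$ for $r<k\le M$. The $P$-periodic operator $a_0(s)$ has the following matrix elements, and no others.

| Transition | Amplitude | Active in |
|---|---|---|
| $(k,l,y)\to(k+1,l,y)$ | $\alpha_{l,y}(s)/2$ | $I_l$ |
| $k\to k+1$ for $k>r$ | $1/2$ | $I_{q+1}$ |
| $0\to(1,l,y)$, and $(k,l',y')\to(k+1,l,y)$ for $l'<l$ | $\alpha_{l,y}(s)/(2qY)$ | $I_l$ |
| $(r,l,y)\to r+1$ | $1/(2qY)$ | $I_{q+1}$ |

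The first two lines form a weighted partial permutation of norm at most $1/2$. The last two have at most $qY$ entries in each row and column, and so also have norm at most $1/2$. Thus $\|a_0\|\le1$.

To make the Fourier series converge quickly, we smooth $a_0$. Put $\tau_0=1/[4(\gamma+W)]\le\tau/8$. Let $b$ be the $J$-fold convolution of the uniform density on $[-\tau_0/J,\tau_0/J]$, with $J\ge2$, and set $a_1=b*a_0$.

Then $\|a_1\|\le1$. The slots widen by $\tau_0$ on each side and remain disjoint. Over a widened slot, the right side of Eq. (A1) acquires the factor $\chi_j=\int b(s)e^{z_js}ds$. Since $|z_j|\tau_0\le1/4$, we have $|\chi_j|\ge1/2$.

**Its correlation.** Every transition raises $k$ by one. For detection at $T\in[0,P)$ we therefore have $G=|\Psi(T)|^2$, where

$$
\Psi(T)=\int d\mathbf s\,\prod_mF_m(T-s_m)\,\langle M|\mathcal T_+[a_1(s_1)\cdots a_1(s_M)]|0\rangle .
$$

Split this integral according to the slot and period containing each $s_m$, and the assignment $y_l$ used in each visited block. These data fix the sequence of emitter states. The matrix element is then either zero or a positive constant times the product of the waveforms, whatever the order of the times within a slot. Each term consequently factorises into $M$ single integrals.

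In a nonzero term, the first $r$ emissions lie in clause slots and the last $M-r\ge1$ lie in final slots. Every clause slot that is used thus ends before $T$, and Eq. (A1) applies to it.

A padding filter receives zero from such a slot. The padding filters must therefore take all the emissions in final slots, and each contributes a non-negative factor. Filter $j\ge1$, placed in slot $l$ of the $\nu$th preceding period, contributes

$$
\chi_je^{-z_jT}\;\frac\pi B\,e^{-\gamma\nu P}\,x_j^{l,y_l},
$$

where we used $e^{-z_jP}=e^{-\gamma P}$.

It follows that $\Psi(T)$ is the common factor $\prod_{j=1}^r\chi_je^{-z_jT}$ times a sum of non-negative terms. A term is nonzero only if each clause is satisfied by one of the $y_l$. If the formula is unsatisfiable, then $\Psi(T)=0$ for all $T$.

Suppose instead that it is satisfiable. Fix a satisfying assignment, allot each clause to a block that satisfies it, and keep only the corresponding term with $\nu=0$. Its constant prefactor is at least $2^{-M}(qY)^{-(q+1)}$.

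Let $T$ lie in the interval of length $\tau/4$ ending at $(2q+3)\tau-\tau_0$. The smoothed waveform of the final slot then equals one on $[T-\tau/2,T]$. Each padding filter contributes at least $1-e^{-\gamma\tau/2}>1/2$, because $\gamma\tau\ge\pi$. Hence

$$
|\Psi(T)|\ge4^{-M}(qY)^{-(q+1)}B^{-r}e^{-2\pi(q+2)r^2/B}
$$

on a fraction $1/(8q+16)$ of the period. By Eq. (B1), this fraction and all the factors above are at least $e^{-O(M)}$, with absolute constants. The average $\bar G=P^{-1}\int_0^P|\Psi(T)|^2dT$ therefore satisfies

$$
\bar G=0\ \ \text{(unsatisfiable)},\qquad\bar G\ge e^{-C_0M}\ \ \text{(satisfiable)}, \tag{B2}
$$

with $C_0$ absolute and independent of $J$.

**A stationary emitter.** Write $a_1(s)=\sum_k\hat a_ke^{ik\Omega s}$, with $\Omega=2\pi/P$. The smoothing gives $\|\hat a_k\|\le[J/(|k|\Omega\tau_0)]^J$ for $k\ne0$. Keep only the harmonics with

$$
|k|\le R=\lceil eJ/(\Omega\tau_0)\rceil=O(JM),
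$$

and call the result $a_2(s)$. Then $\|a_1-a_2\|\le2Re^{-J}$. Taking $J$ to be a large multiple of $M$ makes this smaller than $e^{-C'M}$ for any prescribed $C'$.

As in Floquet theory [20], we remove the time dependence by attaching a rotor with levels $|n\rangle$:

$$
H_0=\Omega\sum_nn\,|n\rangle\langle n|,\qquad a=\sum_{|k|\le R}\hat a_k\otimes\sum_n|n+k\rangle\langle n| .
$$

The state $|0\rangle\otimes|n{=}0\rangle$ is stationary under $\mathcal L_0=-i[H_0,\cdot]$. In the representation of the rotor angle $\vartheta$, this state is uniform and the Heisenberg operator is $a_2(s+\vartheta/\Omega)$. Its correlation is therefore exactly the period average obtained from $a_2$. Since $M$ emissions never leave the levels $|n|\le MR$, we may discard all the others.

We finally rescale $a$ and round its entries to rationals, so that $\|a\|\le1$. These entries have elementary closed forms, and $O(M)$ bits for each suffice. All the frequencies are rational multiples of $W$.

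A change of norm $\epsilon\le1/M$ in the emission operator changes $G$ by $O(M\epsilon)$. The Fourier truncation, rescaling and rounding can thus be arranged so that $|G-\bar G|\le e^{-C_0M}/4$. By Eq. (B2), knowing $G$ to within $e^{-C_2M}$, with $C_2=C_0+2$, decides the formula. The instance has length $\mathrm{poly}(M)\,Y^2$ and can be written down in time of that order.

**Choice of parameters.** For (i), take $B=1$, $q=3r$ and $M=13r^3$. Then $Y=2$ and Eq. (B1) holds, so the reduction runs in polynomial time.

For (ii), fix $q$ and let $M$ be the least integer with $M\lceil M^\beta\rceil\ge qr^2$. Then $BM=O(qr^2)$. Since $\beta<1$, $M$ grows as a power of $r$ greater than one and $B=o(r)$. Equation (B1) therefore holds for large $r$.

Suppose an algorithm ran in time $\exp[o(\sqrt{BM})]$ times the $c$th power of the input length, with $c\ge1$. It would decide the formula in time $2^{6cr/q+o(r)}$. Since $q$ is arbitrary, this contradicts ETH. ∎
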